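\documentclass[twocolumn,prb,showpacs,preprintnumbers]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Viscous flow of the inherent states and the Ehrenfest relation at the glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy Ehrenfest relation for the pressure dependence of the glass temperature has been derived for energy landscapes whose minima and saddle points share one linear relation between energy and volume. Here it is replaced by an exact relation for a general network of inherent states with any Prigogine-Defay ratio. The structural part of the pressure coefficient is expressed through the relaxation of enthalpy, volume and viscosity after a small temperature step, up to a remainder for which the best possible bound is given. The remainder vanishes if there is one order parameter per relaxation time, a condition which can be tested in linear response. The isostructural part is shown to be an independent quantity. The result also yields the density scaling exponent.
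\end{abstract}

\pacs{64.70.Pf, 66.20.-d}

\maketitle

\section{Introduction}

Close to its glass temperature $T_g$, a liquid vibrates for long times in one inherent state and flows by rare jumps into others \cite{goldstein69,stillinger}. Pressure changes both the population of these states and the barriers between them, and so it shifts $T_g$. The shift is often close to the value
\begin{equation}\label{se}
s_E=\frac{T\Delta\alpha}{\Delta c_p}
\end{equation}
which the entropy Ehrenfest relation predicts for $dT_g/dp$. Here $\Delta\alpha$ and $\Delta c_p$ are the differences between liquid and glass in thermal expansion and in heat capacity per volume.

Goldstein \cite{goldstein63} showed that eq.~(\ref{se}) results if the excess entropy or enthalpy controls the relaxation time. If the excess volume does, one gets $\Pi s_E$, where $\Pi$ is the Prigogine-Defay ratio. The choice matters, because reported values of $\Pi$ range from about one to more than twenty \cite{loidl}. The same problem affects the density scaling exponent $\gamma$. The isomorph theory predicts it from ambient pressure data if $\Pi$ is close to one \cite{iso,pedersen,gundermann}. Casalini and Roland \cite{casalini} predict it for any $\Pi$, but take eq.~(\ref{se}) as an assumption.

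Buchenau \cite{buchenau} derived eq.~(\ref{se}) from the inherent states. He assumed a vibrational entropy which depends only on the structural energy, a linear relation between energy and mean volume which extends to the saddle points, and volume fluctuations which do not depend on the energy. He attributed the failure of the relation in substances like polyvinylchloride, by nearly a factor of two, mainly to a violation of the last assumption. His treatment gives no equation for the size of the deviation, and its result for $\gamma$ differs from the one of Casalini and Roland.

The present paper drops these three assumptions and calculates the deviation. The main idea is that a suitable temperature history imitates, in part or completely, the change of structure caused by pressure. Both the history and the quality of the imitation follow from measurable relaxation functions.

Section II develops this idea for the thermodynamic fluctuations. Section III treats the viscosity and gives the necessary and sufficient condition for the Ehrenfest relation. Section IV contains the main result and its application to density scaling. Section V summarizes the paper.

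\section{Fluctuations of inherent states}

The sample is described by a master equation, as in the work of Ellegaard {\it et al.} \cite{ellegaard}. It has a finite, arbitrarily large number of inherent states $i$. Each has a smooth Gibbs free energy $G_i(T,p)$, which includes the vibrations and is otherwise unrestricted. With $\beta=1/k_BT$, the enthalpy and the volume of the state are $H_i=\partial(\beta G_i)/\partial\beta$ and $V_i=\partial G_i/\partial p$. Its equilibrium population is $\pi_i=\exp(-\beta G_i)/Z$. Brackets denote averages with $\pi_i$, and $\delta A=A-\langle A\rangle$.

A transition $e$ leads from a state $i$ to a state $j$ with the rate
\begin{equation}\label{rate}
W_e=\nu k_BT\exp[-\beta(G_e-G_i)].
\end{equation}
The reverse transition $\bar e$ passes the same saddle point, so $G_{\bar e}=G_e$. The factor $\nu$ is constant; any other prefactor can be absorbed into the smooth function $G_e(T,p)$. The saddle point enthalpy $H_e$ and volume $V_e$ are defined like those of the minima. The transitions are assumed to connect all states. Everything is evaluated at a reference point $(T,p_0)$, usually $T_g$ at ambient pressure.

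The glass response is the response at fixed populations. The additional response of the liquid comes from
\begin{equation}\label{dpi}
d\ln\pi_i=\frac{\delta H_i}{k_BT^2}\,dT-\frac{\delta V_i}{k_BT}\,dp.
\end{equation}
With $V=\langle V_i\rangle$, this gives the known fluctuation equations
\begin{gather}
\Delta c_p=\frac{\langle\delta H^2\rangle}{Vk_BT^2},\qquad
\Delta\alpha=\frac{\langle\delta H\delta V\rangle}{Vk_BT^2},\nonumber\\
\Delta\kappa=\frac{\langle\delta V^2\rangle}{Vk_BT},\label{jumps}
\end{gather}
where $\kappa$ is the isothermal compressibility. Let $\Delta\alpha\neq0$. The regression line of the volume on the enthalpy has the slope
\begin{equation}\label{a}
a=\frac{\langle\delta H\delta V\rangle}{\langle\delta H^2\rangle}=\frac{\Delta\alpha}{\Delta c_p},
\end{equation}
so $s_E=aT$. This is a definition and does not require a linear relation between the two. The Prigogine-Defay ratio is
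\begin{equation}\label{pd}
\Pi=\frac{\Delta c_p\Delta\kappa}{T(\Delta\alpha)^2}=\frac{\langle\delta V^2\rangle}{a^2\langle\delta H^2\rangle}.
\end{equation}

Now equilibrate the sample at $T+\Delta T$ and bring it to $T$ at time zero. The relaxation is governed by the operator
\begin{equation}
(LA)_i=\sum_{e\ {\rm from}\ i}W_e(A_j-A_i).
\end{equation}
By detailed balance, $L$ is symmetric in the scalar product $\langle AB\rangle$. To first order in $\Delta T$, the populations at time $t$ are therefore $\pi_i[1+\psi_i(t)\Delta T/k_BT^2]$, with
\begin{equation}
\psi(t)=\exp(Lt)\,\delta H.
\end{equation}
A state property $A$ with $\langle\delta A\delta H\rangle\neq0$ approaches equilibrium with the normalized relaxation function
\begin{equation}\label{phi}
\Phi_A(t)=\frac{\langle\delta A\,\psi(t)\rangle}{\langle\delta A\delta H\rangle}.
\end{equation}
The symmetry of $L$ also gives
\begin{equation}\label{gram}
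\langle\psi(t)\psi(t')\rangle=\langle\delta H^2\rangle\,\Phi_H(t+t').
\end{equation}
Thus calorimetry determines all scalar products between the population changes which temperature steps can produce.

According to eq.~(\ref{dpi}), pressure produces a population change proportional to $\delta V$. To imitate it, choose $n$ times $0=t_1<\dots<t_n$ for which the $\psi(t_k)$ are linearly independent. Their linear combinations are the population changes left by $n$ small temperature steps, as in a Kovacs memory experiment \cite{kovacs}. Split each fluctuation into its orthogonal projection onto these combinations and a rest,
\begin{equation}
\delta A=A_\parallel+A_\perp.
\end{equation}
Define the positive definite matrix $M_{kl}=\Phi_H(t_k+t_l)$ and the numbers
\begin{equation}\label{q}
Q_{AB}=\sum_{k,l=1}^n\Phi_A(t_k)\,(M^{-1})_{kl}\,\Phi_B(t_l).
\end{equation}
By eqs.~(\ref{phi}) and (\ref{gram}), the $n$ conditions $\langle A_\perp\psi(t_k)\rangle=0$ have the solution
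\begin{equation}
A_\parallel=\frac{\langle\delta A\delta H\rangle}{\langle\delta H^2\rangle}\sum_{k,l}\Phi_A(t_k)(M^{-1})_{kl}\,\psi(t_l).
\end{equation}
Consequently
\begin{equation}\label{split}
\langle\delta A\delta B\rangle=\frac{\langle\delta A\delta H\rangle\langle\delta B\delta H\rangle}{\langle\delta H^2\rangle}\,Q_{AB}+\langle A_\perp B_\perp\rangle.
\end{equation}
For the volume, eqs.~(\ref{a}) and (\ref{pd}) turn this into
\begin{equation}\label{vperp}
\langle V_\perp^2\rangle=a^2\langle\delta H^2\rangle\,(\Pi-Q_{VV}).
\end{equation}

For $n=1$, all $Q_{AB}$ equal one. Then eq.~(\ref{vperp}) corresponds to Buchenau's separation of the density fluctuations into a part which follows the energy and a part which does not \cite{prb2012}. An additional time enlarges the space onto which one projects, so $Q_{VV}$ cannot decrease and
\begin{equation}
1\leq Q_{VV}\leq\Pi.
\end{equation}
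Of the excess $\Pi-1$, the part $Q_{VV}-1$ can be reached by temperature steps alone.

The procedure ends after finitely many steps. Let $\Gamma_1,\dots,\Gamma_J$ be the distinct eigenvalues of $-L$ for which $\delta H$ has a nonzero component $\delta H^{(m)}$. These components are mutually orthogonal. Every relaxation function has the form
\begin{equation}
\Phi_A(t)=\sum_{m=1}^Jg_{A,m}\exp(-\Gamma_mt),
\end{equation}
with $g_{A,m}=\langle\delta A\,\delta H^{(m)}\rangle/\langle\delta A\delta H\rangle$ and $g_{H,m}>0$. A nontrivial sum of $J$ real exponentials has at most $J-1$ real zeros. Hence the matrix $\exp(-\Gamma_mt_k)$ is invertible for any $J$ distinct times, and the $\psi(t_k)$ span the same space as the $\delta H^{(m)}$. Projecting in this orthogonal basis, one gets for $n=J$
\begin{equation}\label{modes}
Q_{AB}=\sum_{m=1}^J\frac{g_{A,m}\,g_{B,m}}{g_{H,m}}.
\end{equation}

It follows that $Q_{VV}$ reaches $\Pi$ if and only if, at each relaxation rate, the component of $\delta V$ is a multiple of the component of $\delta H$. The factor may differ from rate to rate. This case will be called {\it one order parameter per relaxation time}. It is the classical explanation of $\Pi>1$ by several order parameters with distinct relaxation times \cite{davies,gupta,roe}, each coupled to the enthalpy. The connection between $\Pi$ and the difference of enthalpy and volume relaxation is known from these models \cite{roe,lesikar}. The condition is much weaker than $\Pi=1$, which demands the same factor at all rates \cite{ellegaard}.

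\section{Viscous flow of inherent states}

The glass temperature is defined here by a fixed value of the viscosity $\eta$. Let the transition $e$ shear the sample by $\epsilon_e=-\epsilon_{\bar e}$. Sheared copies of a structure count as one state, so $j=i$ is allowed. If $\lambda_e$ is the strain on the way from the minimum to the saddle point, then $\epsilon_e=\lambda_e-\lambda_{\bar e}$. A small shear stress $\sigma$ multiplies $W_e$ by $1+\beta V_0\sigma\lambda_e$, where $V_0$ is a fixed reference volume. The strains are taken to be geometrical quantities, independent of temperature and pressure, and $\eta$ is taken to be finite. This completes the assumptions of the model.

Many jumps are undone by later ones, so the viscosity is not given by the mean jump rate. The unloaded sample in state $i$ has the mean strain rate $b_i=\sum_{e\ {\rm from}\ i}W_e\epsilon_e$. Detailed balance gives $\langle b\rangle=0$. The mean strain still to come, $\varphi=\int_0^\infty\exp(Lt)\,b\,dt$, is therefore finite and obeys $L\varphi=-b$. A jump changes the expected final strain by
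\begin{equation}
u_e=\epsilon_e+\varphi_j-\varphi_i,
\end{equation}
and $L\varphi=-b$ is equivalent to
\begin{equation}\label{kirch}
\sum_{e\ {\rm from}\ i}W_eu_e=0.
\end{equation}

Apply the stress for a short time $dt$ to a sample in state $i$ and let it recover. Because of eq.~(\ref{kirch}), the pulse leaves the mean permanent strain $F_i\sigma dt$, with
\begin{equation}\label{f}
F_i=\beta V_0\sum_{e\ {\rm from}\ i}W_e\lambda_eu_e.
\end{equation}
$F_i$ is the fluidity of the state. A creep and recovery experiment with a short pulse measures its average over the momentary population, also in an aging sample. In equilibrium, $1/\eta=\langle F\rangle$. After a small temperature step, the viscosity defined in this way relaxes with the function $\Phi_F(t)$ of eq.~(\ref{phi}).

Introduce the conductances
\begin{equation}\label{c}
c_e=c_{\bar e}=\beta V_0\pi_iW_e=\frac{\nu V_0}{Z}\exp(-\beta G_e).
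\end{equation}
For any state property $\chi$, the antisymmetry of $u_e$ and eq.~(\ref{kirch}) give
\begin{equation}\label{orth}
\sum_ec_eu_e(\chi_j-\chi_i)=-2\sum_i\chi_i\sum_{e\ {\rm from}\ i}c_eu_e=0.
\end{equation}
Pairing $e$ with $\bar e$ in $\langle F\rangle$ and using eq.~(\ref{orth}) with $\chi=\varphi$, one finds
\begin{equation}\label{eta}
\frac{1}{\eta}=\frac12\sum_ec_e\epsilon_eu_e=\frac12\sum_ec_eu_e^2.
\end{equation}
So the numbers $\mu_e=\eta c_eu_e^2/2$ are a probability distribution over the saddle points, which weights each by its share in the flow. Averages with $\mu_e$ are written $\langle\dots\rangle_\mu$.

Let primes denote a second point $(T',p')$, and set $y_i=\beta'G_i'-\beta G_i$ and $Y_e=\beta'G_e'-\beta G_e$. The difference $u_e-u_e'$ has the form $\chi_j-\chi_i$. Equation (\ref{orth}) at the second point gives
\begin{equation}
\sum_ec_e'u_e^2=\frac{2}{\eta'}+\sum_ec_e'(u_e-u_e')^2\geq\frac{2}{\eta'}.
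\end{equation}
Equation (\ref{orth}) at the first point and the Cauchy-Schwarz inequality give
\begin{equation}
\frac{4}{\eta^2}=\Big(\sum_ec_eu_eu_e'\Big)^2\leq\frac{2}{\eta'}\sum_e\frac{c_e^2u_e^2}{c_e'}.
\end{equation}
Since $c_e'/c_e={\rm e}^{-Y_e}/\langle{\rm e}^{-y}\rangle$, the two inequalities read
\begin{equation}\label{bracket}
\frac{\langle{\rm e}^{-y}\rangle}{\langle{\rm e}^{-Y}\rangle_\mu}\leq\frac{\eta'}{\eta}\leq\langle{\rm e}^{-y}\rangle\langle{\rm e}^{Y}\rangle_\mu.
\end{equation}
The argument is the one behind the Dirichlet and Thomson principles for resistor networks \cite{doyle}. Such variational principles, and the activation energies and volumes of a network, are known from diffusion in solids \cite{trinkle16,trinkle18,chatto}.

The two sides of eq.~(\ref{bracket}) agree to first order in $y$ and $Y$. Therefore
\begin{equation}\label{deta}
d\ln\eta=-\frac{H_a}{k_BT^2}\,dT+\frac{V_a}{k_BT}\,dp,
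\end{equation}
with the activation enthalpy and volume
\begin{equation}\label{hava}
H_a=\langle H_e\rangle_\mu-\langle H_i\rangle,\qquad V_a=\langle V_e\rangle_\mu-\langle V_i\rangle.
\end{equation}
For $H_a\neq0$, the line of constant viscosity has the slope
\begin{equation}\label{slope}
\frac{dT_g}{dp}=\frac{TV_a}{H_a}.
\end{equation}

When does this equal $s_E=aT$? It does if and only if the single point $(\langle H_e\rangle_\mu,\langle V_e\rangle_\mu)$ lies on the regression line of the minima. This identifies the average saddle point invoked in Ref.~\onlinecite{buchenau} and shows that no further condition is needed.

In particular, an energy dependence of the volume fluctuations does not by itself change the slope. Take a landscape in which all minima and saddle points lie on one line, with at least two minima at each enthalpy. Add $(p-p_0)\xi_i$ to $G_i$, where the constants $\xi_i$ have zero thermal mean at each enthalpy. Their variance can be any function of the enthalpy, for instance a steeply increasing one. At $p_0$, none of $a$, $\mu_e$, $H_a$ and $V_a$ changes, so the Ehrenfest relation stays exact. This is a counterexample to the suggestion \cite{buchenau} that an increasing variance must lower $dT_g/dp$.

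\section{Pressure dependence and density scaling}

To express eq.~(\ref{slope}) through measurable quantities, return to $1/\eta=\sum_i\pi_iF_i$. A step in temperature or pressure changes the $F_i$ at once and the populations later. By eq.~(\ref{dpi}), the populations contribute
\begin{equation}\label{hs}
H_s=\eta\langle\delta F\delta H\rangle,\qquad V_s=\eta\langle\delta F\delta V\rangle
\end{equation}
to $H_a$ and $V_a$. The immediate parts $H_\infty=H_a-H_s$ and $V_\infty=V_a-V_s$ are the activation enthalpy and volume of the isostructural viscosity \cite{mazurin}. Let $H_s$ and $H_\infty$ be nonzero. The ratio $x=H_\infty/H_a$ is the nonlinearity parameter of aging theory \cite{narayana}, and $s_\infty=TV_\infty/H_\infty$ is the slope of a line of constant viscosity in the frozen glass. Equation (\ref{slope}) becomes
\begin{equation}\label{two}
\frac{dT_g}{dp}=xs_\infty+(1-x)\,s_E\,\frac{V_s}{aH_s}.
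\end{equation}

Now use eq.~(\ref{split}) for the fluidity and the volume. It gives
\begin{equation}\label{rdef}
\frac{V_s}{aH_s}=Q_{FV}+R,\qquad R=\frac{\langle F_\perp V_\perp\rangle}{a\langle\delta F\delta H\rangle}.
\end{equation}
Let $r$ be the correlation coefficient of fluidity and enthalpy, $r^2=\langle\delta F\delta H\rangle^2/(\langle\delta F^2\rangle\langle\delta H^2\rangle)$. For the fluidity alone, eq.~(\ref{split}) gives
\begin{equation}\label{fperp}
\langle F_\perp^2\rangle=\frac{\langle\delta F\delta H\rangle^2}{\langle\delta H^2\rangle}\left(r^{-2}-Q_{FF}\right).
\end{equation}
Inserting eqs.~(\ref{vperp}) and (\ref{fperp}) into $\langle F_\perp V_\perp\rangle^2\leq\langle F_\perp^2\rangle\langle V_\perp^2\rangle$, one arrives at
\begin{gather}
\frac{dT_g}{dp}=xs_\infty+(1-x)\frac{T\Delta\alpha}{\Delta c_p}\,(Q_{FV}+R),\label{main}\\
R^2\leq(\Pi-Q_{VV})\left(r^{-2}-Q_{FF}\right).\label{bound}
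\end{gather}

These two equations are the main result. They hold for every landscape of the model and every admissible choice of the times $t_k$. The numbers $x$, $Q_{FV}$, $Q_{VV}$ and $Q_{FF}$ follow from one small temperature step at constant pressure, in which enthalpy, volume and viscosity are recorded. Neither factor of the bound can grow when a time is added.

For $n=1$, one has $Q_{FV}=1$ and
\begin{equation}\label{one}
R^2\leq(\Pi-1)(r^{-2}-1).
\end{equation}
The structural part thus takes the Ehrenfest value if the enthalpy is perfectly correlated with either the volume or the fluidity. Since the bound is a product, a large $\Pi$ is compatible with a small deviation. For $\delta F\propto\delta V$, eq.~(\ref{hs}) gives $V_s/aH_s=\Pi$, so both of Goldstein's alternatives \cite{goldstein63} are contained in the structural part. The projection of a dynamic fluctuation onto the enthalpy is familiar from the lower bounds on dynamic heterogeneity of Berthier {\it et al.} \cite{berthier}.

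The first correction needs only the two times $0$ and $t$. Inverting the $2\times2$ matrix in eq.~(\ref{q}), one finds
\begin{equation}\label{twotime}
Q_{FV}=1+\frac{[\Phi_F(t)-\Phi_H(t)]\,[\Phi_V(t)-\Phi_H(t)]}{\Phi_H(2t)-\Phi_H(t)^2},
\end{equation}
and likewise for $Q_{VV}$ and $Q_{FF}$. The denominator is positive unless the enthalpy relaxes exponentially. The correction is negative if the enthalpy curve lies between those of volume and viscosity, and positive if it lies outside. To see its size, take $\Phi_H=\exp(-\sqrt{t/\tau})$, with the volume twice as fast and the viscosity twice as slow. At $t=\tau$, the two brackets are $\pm0.125$ and the denominator is $0.108$, so $Q_{FV}\approx0.86$.

If there is one order parameter per relaxation time, then $Q_{VV}=\Pi$ for $n=J$. The remainder vanishes, whatever the value of $r$, and one has exactly
\begin{equation}\label{exact}
\frac{dT_g}{dp}=xs_\infty+(1-x)\frac{T\Delta\alpha}{\Delta c_p}\sum_{m=1}^J\frac{g_{F,m}\,g_{V,m}}{g_{H,m}}.
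\end{equation}
This holds for arbitrarily large $\Pi$. Its condition can be checked by comparing $Q_{VV}$ with the Prigogine-Defay ratio.

Four states suffice for an example. Label them by $\zeta_1,\zeta_2=\pm1$, with equal populations at the reference point. Let the two variables flip independently, with different rates and without strain. Take $\delta H=h(\zeta_1+\zeta_2)$ and $\delta V=2ah\zeta_1$, so that $\Pi=2$. Let each state slip forward and backward into a copy of itself by a fixed strain, with a rate proportional to $8+\zeta_1+3\zeta_2$. Then $\varphi=0$, and $F_i$ is proportional to this rate. The amplitudes are $g_H=(\frac12,\frac12)$, $g_V=(1,0)$ and $g_F=(\frac14,\frac34)$. Equations (\ref{twotime}) and (\ref{modes}) both give $Q_{VV}=2$ and $Q_{FV}=\frac12$, in agreement with a direct evaluation of eq.~(\ref{hs}). The rate $8+3\zeta_1+\zeta_2$ gives $Q_{FV}=\frac32$ instead. The two liquids have identical thermodynamics, but their structural slopes differ by a factor of three.

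Can one get more out of the same data? Three constructions show that one cannot.

First, $s_\infty$ cannot be eliminated. Add $(p-p_0)v_0$ to every $G_e$. This multiplies all rates by $\exp[-\beta(p-p_0)v_0]$. It changes neither the thermodynamics at any pressure, nor the dynamics at $p_0$, nor the linear response to a pressure variation around $p_0$. But it adds the arbitrary amount $v_0$ to $V_\infty$ and $V_a$. Every prediction of $dT_g/dp$ from such data therefore contains an assumption about the barriers. In eq.~(\ref{main}), this freedom is confined to one property of the frozen glass, which enters with the weight $x$.

Second, both ends of the interval (\ref{bound}) are reached. If $F_\perp=0$, the interval is a point. Otherwise, add terms $(p-p_0)\xi_i$ to the $G_i$ which replace $V_\perp$ by
\begin{equation}
\pm F_\perp\sqrt{\langle V_\perp^2\rangle/\langle F_\perp^2\rangle},
\end{equation}
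and restore $V_\infty$ with the first construction. At $p_0$, the rates, the $H_i$ and the $F_i$ are unchanged. So are $V$, $V_\parallel$ and $\langle V_\perp^2\rangle$, and with them $x$, $s_\infty$, $s_E$, $\Pi$, $r$ and all $Q_{AB}$. The Cauchy-Schwarz inequality has become an equality, with either sign of $R$.

Third, for $n=J$, replace $V_\perp$ by $-V_\perp$ in the same way. The span of the $\delta H^{(m)}$ and its orthogonal complement are both invariant under $L$. Hence $\Phi_H$, $\Phi_V$, $\Phi_F$ and the volume autocorrelation function stay the same at all times, while $R$ changes sign. The slopes compatible with these data lie symmetrically around the value of eq.~(\ref{exact}). No other estimate from them has a smaller worst-case error, even if the condition of one order parameter per relaxation time fails.

It remains to calculate the local density scaling exponent, $\gamma=-d\ln T/d\ln V$ at constant viscosity. Write $dT_g/dp=\theta s_E$. The equilibrium liquid obeys $d\ln V=\alpha\,dT-\kappa\,dp$, so
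\begin{gather}
\frac{1}{\gamma}=\frac{\kappa\Delta c_p}{\theta\Delta\alpha}-\alpha T,\label{gamma}\\
\theta=x\frac{s_\infty}{s_E}+(1-x)(Q_{FV}+R).\label{theta}
\end{gather}
The first line is a known thermodynamic identity \cite{casalini}. The second supplies its missing input, and eq.~(\ref{bound}) supplies the error limits.

Each earlier equation for $\gamma$ amounts to a choice of $\theta$. The one of Casalini and Roland \cite{casalini} is $\theta=1$. Buchenau \cite{buchenau} starts from $\theta=1$ as well, but obtains $\Delta\alpha T$ instead of $\alpha T$ in eq.~(\ref{gamma}), because he uses $\kappa-s_E\Delta\alpha$ as the compressibility along the isochrone. The full value is
\begin{equation}
-\frac{d\ln V}{dp}=\kappa-s_E\Delta\alpha-s_E\alpha_g,
\end{equation}
where the index $g$ marks the glass. The last term is the vibrational expansion, which occurs on the isochrone because the temperature rises. If the Ehrenfest relation holds, the equation of Casalini and Roland is therefore the correct one.

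The isomorph theory uses the regression slope of the virial on the potential energy \cite{iso}. With the equations for the slow fluctuations in Ref.~\onlinecite{pedersen}, this slope is $\Delta\beta_V/\Delta c_V$, where $\beta_V=\alpha/\kappa$ and $c_V=c_p-T\alpha^2/\kappa$. These definitions imply
\begin{gather}
\kappa\Delta\beta_V=\Delta\alpha\,(1-\Pi z),\\
\Delta c_V+\alpha T\Delta\beta_V=\Delta c_p\,(1-z),
\end{gather}
with $z=s_E\alpha_g/\kappa_g$. Setting $\gamma=\Delta\beta_V/\Delta c_V$ in eq.~(\ref{gamma}) then gives $\theta=(1-\Pi z)/(1-z)$. For $\alpha_g\neq0$, this agrees with Casalini and Roland only if $\Pi=1$.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
equation & implied $\theta$ & $\theta$ & $\gamma$\\
\hline
Buchenau & $1/(1+s_E\alpha_g/\kappa)$ & 0.91 & 4.0\\
$\Delta\beta_V/\Delta c_V$ & $(1-\Pi z)/(1-z)$ & 0.92 & 4.1\\
Casalini and Roland & 1 & 1 & 4.7\\
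excess volume & $\Pi$ & 1.32 & 8.4\\
\hline
measured $\gamma$ & & 1.15 & 6.2\\
\hline
\end{tabular}
\caption{Earlier equations for $\gamma$ as special values of $\theta$ in eq.~(\ref{gamma}). The numbers are for the mixture of orthoterphenyl and orthophenylphenol, calculated from Table II of Ref.~\onlinecite{pedersen}: $T_g=233.7$ K, $\Delta c_p=0.628\times10^6$ J/m$^3$K, $\alpha=7.4\times10^{-4}$/K, $\alpha_g=1.7\times10^{-4}$/K, $\kappa=0.35$/GPa, $\kappa_g=0.19$/GPa.}
\label{tab:theta}
\end{table}

Table~\ref{tab:theta} shows that these choices spread $\gamma$ by a factor of two even at $\Pi=1.3$. A correction of the size found from eq.~(\ref{twotime}) is thus relevant. The table cannot rank the equations, because the input is uncertain: with somewhat different values for the same mixture, Casalini and Roland obtain $\gamma=6.0$.

A test of eq.~(\ref{theta}) itself is not attempted here. It needs the three relaxation functions for one sample in the linear range, together with $s_\infty$. The differences between liquid and glass must be the linear response values \cite{ellegaard}. The matrix $M$ becomes ill-conditioned for large $n$, so eq.~(\ref{twotime}) is the natural starting point. If $Q_{VV}$ stays below $\Pi$, the error limit also needs $r$, which a temperature step does not provide.

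The derivation from eq.~(\ref{hs}) to eq.~(\ref{exact}) only uses that $1/\eta$ is the population average of a state property. It applies equally to the lines on which any other such average is constant, for example the dielectric loss at a frequency far above the structural relaxation. This may be the more practical choice for polymers.

\section{Summary}

For thermally activated jumps between inherent states with fixed jump strains, the pressure coefficient of the glass temperature has been calculated without restrictions on the vibrational entropy, the energy-volume relation or the Prigogine-Defay ratio. The entropy Ehrenfest relation holds exactly when the flow-weighted mean of the saddle points lies on the regression line of the minima. Energy-independent volume fluctuations are not required.

In general, the coefficient is a weighted mean of an isostructural and a structural slope. The isostructural slope is independent of the thermodynamics and has to be supplied separately. The structural slope is the Ehrenfest value multiplied by a factor which follows, up to a remainder, from the relaxation of enthalpy, volume and viscosity at constant pressure. The remainder obeys a sharp bound. It is zero for one order parameter per relaxation time, so the condition $\Pi=1$ of the single-parameter description is replaced by the weaker, testable condition $\Pi=Q_{VV}$.

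The same factor enters the density scaling exponent. Where the Ehrenfest relation holds, one recovers the equation of Casalini and Roland. Where it fails, eqs.~(\ref{gamma}) and (\ref{theta}) give the correction.

\begin{thebibliography}{99}

\bibitem{goldstein69} M. Goldstein, J. Chem. Phys. {\bf 51}, 3728 (1969).
\bibitem{stillinger} F. H. Stillinger and T. A. Weber, Phys. Rev. A {\bf 25}, 978 (1982).
\bibitem{goldstein63} M. Goldstein, J. Chem. Phys. {\bf 39}, 3369 (1963).
\bibitem{loidl} A. Loidl, P. Lunkenheimer, and K. Samwer, Phys. Rev. E {\bf 111}, 035407 (2025).
\bibitem{iso} N. Gnan, T. B. Schr{\o}der, U. R. Pedersen, N. P. Bailey, and J. C. Dyre, J. Chem. Phys. {\bf 131}, 234504 (2009).
\bibitem{pedersen} U. R. Pedersen, T. Hecksher, B. Jakobsen, T. B. Schr{\o}der, N. Gnan, N. P. Bailey, and J. C. Dyre, arXiv:0904.3537.
\bibitem{gundermann} D. Gundermann {\it et al.}, Nature Phys. {\bf 7}, 816 (2011).
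\bibitem{casalini} R. Casalini and C. M. Roland, Phys. Rev. Lett. {\bf 113}, 085701 (2014); arXiv:1403.4551.
\bibitem{buchenau} U. Buchenau, {\it Thermodynamics and dynamics of the inherent states at the glass transition}, arXiv:1408.5767.
\bibitem{ellegaard} N. L. Ellegaard, T. Christensen, P. V. Christiansen, N. B. Olsen, U. R. Pedersen, T. B. Schr{\o}der, and J. C. Dyre, J. Chem. Phys. {\bf 126}, 074502 (2007).
\bibitem{kovacs} A. J. Kovacs, Fortschr. Hochpolym.-Forsch. {\bf 3}, 394 (1963).
\bibitem{prb2012} U. Buchenau, {\it A thermodynamic treatment of the glass transition}, arXiv:1203.3555.
\bibitem{davies} R. O. Davies and G. O. Jones, Adv. Phys. {\bf 2}, 370 (1953).
\bibitem{gupta} P. K. Gupta and C. T. Moynihan, J. Chem. Phys. {\bf 65}, 4136 (1976).
\bibitem{roe} R.-J. Roe, J. Appl. Phys. {\bf 48}, 4085 (1977).
\bibitem{lesikar} C. T. Moynihan and A. V. Lesikar, Ann. N.Y. Acad. Sci. {\bf 371}, 151 (1981).
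\bibitem{doyle} P. G. Doyle and J. L. Snell, {\it Random Walks and Electric Networks} (Mathematical Association of America, Washington, 1984).
\bibitem{trinkle16} D. R. Trinkle, Philos. Mag. {\bf 96}, 2714 (2016).
\bibitem{trinkle18} D. R. Trinkle, Phys. Rev. Lett. {\bf 121}, 235901 (2018).
\bibitem{chatto} S. Chattopadhyay and B. P. Uberuaga, arXiv:2607.22742.
\bibitem{mazurin} O. V. Mazurin, Yu. K. Startsev, and S. V. Stoljar, J. Non-Cryst. Solids {\bf 52}, 105 (1982).
\bibitem{narayana} O. S. Narayanaswamy, J. Am. Ceram. Soc. {\bf 54}, 491 (1971).
\bibitem{berthier} L. Berthier {\it et al.}, Science {\bf 310}, 1797 (2005).

\end{thebibliography}

\end{document}
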